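\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Renormalized volume of regions]{Renormalized volume of minimally bounded regions in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Gauss-Bonnet formula, with explicit conformally invariant integrands, for the renormalized volume of the region cut off by a minimal hypersurface in an asymptotically hyperbolic Einstein manifold of any even dimension. The four-dimensional case is due to Gursky, McKeown, and Tyrrell. We extend the formula to regions with corners of any codimension, and to non-minimal hypersurfaces that satisfy a parity condition at infinity. This condition is shown to be necessary and sufficient for the renormalized volume on one side of a hypersurface to be well defined. We also compute the first variation.
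\end{abstract}

\maketitle

\section{Introduction}

Let $(X^{n+1},g_+)$ be an asymptotically hyperbolic Einstein (AHE) manifold of even dimension $n+1=2m\geq4$, with boundary at infinity $M$. If $r$ is a geodesic defining function, the volume of $\{r>\varepsilon\}$ has an expansion in $\varepsilon$ whose constant term, the renormalized volume $V(X)$, is the same for all $r$ (\cite{g00}). In dimension four, Anderson \cite{and01} showed that
\begin{equation*}
4\pi^2\chi(X)=3V(X)+\frac18\int_X|W|^2dv,
\end{equation*}
where $W$ is the Weyl tensor. Chang, Qing, and Yang \cite{cqy08} proved that in each even dimension there is such a formula, with some pointwise conformal invariant as integrand, and Albin \cite{alb09} identified $\chi(X)$ with a renormalized integral of the Pfaffian. Case, Khaitan, Lin, Tyrrell, and Yuan \cite{cklty24} derived the first of these results from the second and made the invariant explicit.

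Suppose now that a minimal hypersurface $Y$, with boundary $\Sigma\subset M$, cuts $X$ into two pieces $X^+$ and $X^-$. Let $V(X^+)$ be the constant term in the expansion of $\vol(X^+\cap\{r>\varepsilon\})$. Gover and Waldron \cite{gw19} obtained such expansions for very general regions; in their generality the constant term depends on the cutoff. Gursky, McKeown, and Tyrrell \cite[Theorem 1.1]{gmt} proved that when $\dim X=4$,
\begin{equation}\label{gmteq}
\pi^2\bigl(4\chi(X^+)-\chi(\Sigma)\bigr)=3V(X^+)+\frac18\int_{X^+}|W|^2dv+\int_Y\mathcal{C}_Y\,dv,
\end{equation}
with $\mathcal{C}_Y$ a pointwise conformal invariant of weight $-3$. Their proof rests on a conformal Gauss-Bonnet theorem for four-manifolds with corners (\cite{m20}). There are now Gauss-Bonnet formulas for the renormalized \emph{area} of minimal submanifolds of every even dimension (\cite{cgktw,cklty26}). These do not concern the enclosed volume, and our $Y$ is odd-dimensional. To our knowledge, (\ref{gmteq}) has had no counterpart above dimension four.

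Our first result supplies one in every even dimension. The terminology is fixed in section \ref{notsec}. At infinity, $Y$ is only assumed to be $C^1$ and transverse to $M$, with $\Sigma$ smooth.

\begin{theorem}\label{gbthm}
Let $n+1=2m\geq4$. There are a pointwise conformal invariant $\mathcal{W}$ of $(n+1)$-manifolds, of weight $-n-1$, and a pointwise conformal invariant $\mathcal{C}$ of cooriented hypersurfaces in them, of weight $-n$, with the following property. Let $(X^{n+1},g_+)$ be AHE, and let $Y$ be a minimal dividing hypersurface with boundary $\Sigma$. Then
\begin{equation*}
\vol(X^+\cap\{r>\varepsilon\})=c_0\varepsilon^{-n}+c_2\varepsilon^{2-n}+\dots+c_{n-1}\varepsilon^{-1}+V(X^+)+o(1),
\end{equation*}
the number $V(X^+)$ does not depend on the geodesic defining function $r$, and
\begin{equation}\label{gbrv}
(2\pi)^m\Bigl(\chi(X^+)-\frac14\chi(\Sigma)\Bigr)=(-1)^mn!!\,V(X^+)+\int_{X^+}\mathcal{W}\,dv+\int_Y\mathcal{C}\,dv.
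\end{equation}
Both integrals converge absolutely.
\end{theorem}

The integrands are given by the finite recursion (\ref{rec}). For $n=3$ one recovers (\ref{gmteq}), and the case $n=5$ is written out in Remark \ref{lowrem}. For instance, if $X^6$ is hyperbolic and $\sigma_k$ is the $k$th elementary symmetric function of the principal curvatures of $Y$, then
\begin{equation*}
2\pi^3\bigl(4\chi(X^+)-\chi(\Sigma)\bigr)=-15V(X^+)+\int_Y\Bigl(8\sigma_5-2\sigma_3-\frac23\Delta_Y\sigma_3\Bigr)dv.
\end{equation*}

One may ask how much of this depends on the boundary being minimal, or on its being a single hypersurface. Near $\Sigma$, write $Y$ as a graph $w=u(r,\zeta)$, where $\zeta\in\Sigma$ and $w$ is the signed distance to $\Sigma$ in $M$. We call $Y$ \emph{regular} if $u$ has an expansion $u_1r+\dots+u_nr^n$ up to an error of higher order, and \emph{even} if in addition
\begin{equation*}
u_1=u_3=\dots=u_n=0.
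\end{equation*}
Minimal hypersurfaces are even, but evenness imposes nothing on $Y$ away from infinity.

Given dividing hypersurfaces $Y_1,\dots,Y_\ell$ in general position, let $\Omega=X_1^+\cap\dots\cap X_\ell^+$. Its \emph{faces} are the sets $\Omega\cap\bigcap_{i\in I}Y_i$, including $\Omega$ itself. Each face $F$ carries an exterior angle function $\alpha_F$, normalized so that $\alpha_\Omega=1$ and so that in codimension two it is the usual exterior dihedral angle. It also carries a local curvature quantity $C_F$, defined in (\ref{rec}). We write $\fp\int_F$ for the constant term in the expansion of $\int_{F\cap\{r>\varepsilon\}}$.

\begin{theorem}\label{polythm}
Let $(X^{2m},g_+)$ be AHE, and let $Y_1,\dots,Y_\ell$ be even dividing hypersurfaces in general position. Then
\begin{equation}\label{polyeq}
\begin{split}
(2\pi)^m\Bigl(\chi(\Omega)&-\frac12\chi(\Omega\cap M)\Bigr)=(-1)^mn!!\,V(\Omega)+\sum_F\int_FC_F\,dv\\
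&+\sum_{j=0}^{m-1}(-1)^j(2j-1)!!\sum_{\dim F=2j}\fp\int_F\alpha_F\,dv,
\end{split}
\end{equation}
where $V(\Omega)=\fp\int_\Omega dv$. Each finite part is independent of $r$, and each $C_F$ is absolutely integrable. If the $Y_i$ are minimal, then $C_F$ is the value at $g_+$ of a universal pointwise conformal invariant of weight $-\dim F$.
\end{theorem}

The second line of (\ref{polyeq}) is absent unless two of the $Y_i$ meet. With $\ell=0$, the theorem is the formula of \cite{cklty24}. Already in dimension four it extends (\ref{gmteq}) in two ways, since the boundary may have corners and need not be minimal.

The next result shows that the hypothesis of evenness is optimal.

\begin{theorem}\label{sharpthm}
Let $(X^{2m},g_+)$ be AHE, and let $Y$ be a regular dividing hypersurface. Then $V(X^+)$ is independent of the geodesic defining function if and only if $Y$ is even.
\end{theorem}

Thus, for a regular hypersurface, (\ref{polyeq}) holds whenever there is a well-defined renormalized volume for it to compute. The mean curvature of an even hypersurface tends to zero at infinity. So among regular hypersurfaces of constant mean curvature with $\Sigma\neq\emptyset$, only the minimal ones bound a well-defined renormalized volume.

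Finally, we carry the variation formula of \cite{gmt} to all even dimensions.

\begin{theorem}\label{varthm}
In the setting of Theorem \ref{gbthm}, let $\mathcal{F}:(-t_0,t_0)\times Y\to X$ be a $C^1$ variation of $Y$ through embeddings onto minimal dividing hypersurfaces $Y_t$, whose restrictions to $(-t_0,t_0)\times(Y\setminus\Sigma)$ and $(-t_0,t_0)\times\Sigma$ are smooth. Let $f$ be the initial $g_+$-normal speed of $Y_t$ into $X^+$. Fix a metric $\bar h$ in the conformal infinity, let $\bar\nu$ be the $\bar h$-unit normal to $\Sigma$ pointing into $X^+\cap M$, and let $\tilde f$ be the initial speed of $\partial Y_t$ along $\bar\nu$. Then
\begin{equation*}
\left.\frac{d}{dt}\right|_{t=0}V(X_t^+)=\frac12\oint_\Sigma\tilde f\,g^{(n)}(\bar\nu,\bar\nu)\,dv_{\bar k}-\frac1n\fp\int_Yf|L|^2dv.
\end{equation*}
Here $\bar k=\bar h|_{T\Sigma}$, $L$ is the second fundamental form of $Y$, and $g^{(n)}$ is as in (\ref{hexp}).
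\end{theorem}

For $n=3$ this is \cite[Theorem 1.2]{gmt}, except that the last term appears there with the opposite sign. The sign given here follows directly from (\ref{firstvar}) below.

We start from the Allendoerfer-Weil formula for the truncated region. A reflection in $r$ shows that the terms on the cutoff, in all codimensions together, contribute exactly half the Euler characteristic of $\Omega\cap M$. The remaining curvature integrals diverge. We make them converge by adding Laplacians, passing the resulting boundary terms from each face to the next smaller ones. The use of shifted Laplacians to produce conformal invariants is an idea of \cite{cklty24,cklty26}, and the parity arguments descend from \cite{g00,alb09}.

Section \ref{notsec} sets up notation. Formula (\ref{polyeq}) is proved in section \ref{gbsec}. Section \ref{confsec} establishes conformal invariance, which completes Theorems \ref{gbthm} and \ref{polythm}. It also extends (\ref{gbrv}) to isolated conical singularities, such as those of area minimizers in dimension eight; larger singular sets are not treated. Theorems \ref{sharpthm} and \ref{varthm} are proved in sections \ref{sharpsec} and \ref{varsec}. The appendix contains the asymptotics of minimal graphs.

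\section{Setting and Notation}\label{notsec}

Throughout, $n=2m-1\geq3$, $X^{n+1}$ is compact with boundary $M$, and $g_+$ is a conformally compact metric on its interior with $\ric(g_+)=-ng_+$. We take the compactification to be smooth. In even dimensions this is no restriction on a $C^2$ conformally compact Einstein metric with smooth conformal infinity (\cite{cdls05}). Each metric $\bar h$ in the conformal infinity determines a geodesic defining function $r$ and a collar $[0,r_0)\times M$ on which $\bar g=r^2g_+=dr^2+\bar h_r$. By \cite{fg12,g00},
\begin{equation}\label{hexp}
\bar h_r=\bar h^\circ_r+r^ng^{(n)}+O(r^{n+1}),\qquad\tr_{\bar h}g^{(n)}=0,
\end{equation}
where $\bar h_r^\circ$ is an even polynomial in $r$ of degree at most $n-1$, and $\bar h_0^\circ=\bar h$. We put $M_s=\{r=s\}$. Unless otherwise marked, geometric quantities and the measures $dv$ refer to $g_+$, while barred ones refer to $\bar g$. The Laplacian is $\Delta=\operatorname{div}\grad$, and $(-1)!!=1$.

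A function or tensor is $O_\infty(r^a)$ if it is smooth for $r>0$ and all its covariant derivatives, including the zeroth, have $g_+$-norm $O(r^a)$. For functions, this says that the bound $O(r^a)$ survives any number of the derivatives $r\partial_r$ and $r\partial_x$, where $x$ denotes coordinates on $M$. If a function of $\varepsilon$ is a linear combination of negative powers of $\varepsilon$, of $\log\varepsilon$, and of $1$, up to $o(1)$, its \emph{finite part} is the coefficient of $1$.

A \emph{dividing hypersurface} is a compact embedded $C^1$ hypersurface $Y\subset X$, smooth in the interior of $X$ and transverse to $M$, such that $\Sigma=\partial Y=Y\cap M$ is smooth and $Y$ is the common frontier of two closed regions with $X^+\cup X^-=X$ and $X^+\cap X^-=Y$. No connectedness is assumed. The unit normal $\mu$ points into $X^+$. We regard the second fundamental form as the endomorphism $L=-\nabla\mu$, and $H=\tr L$. The conformal change law is
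\begin{equation}\label{Lconf}
\mu=r\bar\mu,\qquad L=r\bar L+\bar\mu(r)\Id.
\end{equation}

Near $\Sigma$ we use normal coordinates $(\zeta,w)$ on $(M,\bar h)$, with $\zeta\in\Sigma$ and $w\geq0$ on $X^+\cap M$. There $X^+=\{w\geq u(r,\zeta)\}$. We say $Y$ is \emph{regular} if, for some $\delta\in(0,1)$,
\begin{equation}\label{uexp}
u=u^\circ+O_\infty(r^{n+\delta}),\qquad u^\circ=\sum_{j=1}^nu_jr^j,\quad u_j\in C^\infty(\Sigma),
\end{equation}
and \emph{even} if moreover $u^\circ$ is even in $r$. By Lemma \ref{reglem}, every minimal dividing hypersurface is even.

These notions do not depend on $\bar h$. Indeed, let $\tilde r=e^\omega r$ be the geodesic defining function of $e^{2\omega_0}\bar h$, and let $\tilde x$ be the projection of its collar onto $M$. Then
\begin{equation}\label{change}
2\partial_r\omega+r|d\omega|^2_{\bar g}=0,\qquad\partial_r\tilde x+r\langle d\omega,d\tilde x\rangle_{\bar g}=0,
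\end{equation}
with $\omega=\omega_0$ and $\tilde x=x$ at $r=0$. If $\bar h_r$ were exactly even, the solutions would be even by uniqueness. By (\ref{hexp}), they are even modulo $O(r^{n+2})$. The implicit function theorem now shows that regularity is independent of $\bar h$. So is the vanishing of $u_i$ for all odd $i<j$, for each $j\leq n+1$, since it says that $\{w=u^\circ\}$ has a defining function that is even modulo $O(r^j)$.

Dividing hypersurfaces $Y_1,\dots,Y_\ell$ are in \emph{general position} if at each point the conormals of the $Y_i$ through it, together with $dr$ when the point is on $M$, are linearly independent. For $I\subset\{1,\dots,\ell\}$, the face $F=F_I=\Omega\cap\bigcap_{i\in I}Y_i$ has dimension $p=n+1-|I|$ if nonempty. Integrals over $F$ are taken over $F\setminus M$, and $F_\varepsilon=F\cap\{r\geq\varepsilon\}$. We write $F\prec G$ if $G=F_{I\setminus\{i\}}$ for some $i\in I$. In that case $\nu_{F,G}$ is the inward unit conormal to $F$ in $G$. The \emph{normal cone} $N_F$ consists of the vectors $\xi=\sum_{i\in I}t_i\mu_i$ with all $t_i\geq0$. The second fundamental form of $F$ in the direction $\xi$ is $L_\xi=\sum t_iL_i$, restricted to $TF$. We set
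\begin{equation*}
\alpha_F=\int_{N_F}e^{-|\xi|^2/2}d\xi,
\end{equation*}
where $d\xi$ is Lebesgue measure on the normal space, or the unit mass at $0$ when $F=\Omega$.

For regular $Y_i$ we shall compare $\Omega$ with a \emph{model} on the doubled collar $\U=(-r_0,r_0)\times M$. Its metric is $g^\circ=r^{-2}\bar g^\circ$, where $\bar g^\circ=dr^2+\bar h_r^\circ$. For each hypersurface, extend $w$ to a smooth function on $M$ with $X^+\cap M=\{w\geq0\}$ and zero set $\Sigma$, and multiply $u$ and $u^\circ$ by a cutoff function on $M$ equal to one near $\Sigma$. Then $w-u$ and $w-u^\circ$ give functions $\varphi_i$ and $\varphi_i^\circ$ such that $X_i^+=\{\varphi_i\geq0\}$ for small $r$, $\varphi_i^\circ$ is smooth on $\U$, and
\begin{equation}\label{close}
g_+-g^\circ=O_\infty(r^n),\qquad\varphi_i-\varphi_i^\circ=O_\infty(r^{n+\delta}).
\end{equation}
The model faces $F^\circ$ are defined using the $\varphi_i^\circ$. If the $Y_i$ are even, the model is invariant under the reflection $(r,x)\mapsto(-r,x)$.

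We next recall the Gauss-Bonnet theorem for manifolds with corners. For a Euclidean space $T$, give
\begin{equation*}
\bigoplus_k\operatorname{End}(\Lambda^kT)=\bigoplus_k\Lambda^kT^*\otimes\Lambda^kT
\end{equation*}
the commutative product $(a\otimes v)(b\otimes v')=(a\wedge b)\otimes(v\wedge v')$. Powers and exponentials of tensors are always taken in this algebra. Restriction to a subspace, using orthogonal projection, is a homomorphism. Let $\tr_k$ be the trace of the component of degree $k$; thus $\tr_k\exp L=\sigma_k(L)$. \emph{On a face, tensors are restricted to its tangent space before the trace is taken.} The curvature tensor $R$ has degree two, and is normalized so that the unit sphere has $R=\frac12\Id^2$. Then $g_+$ has $R=W-\frac12\Id^2$, and the Gauss equation says that a hypersurface has curvature $R+\frac12L^2$. If $\dim T=p$ and $A$ has degree $k$, then
\begin{equation}\label{trid}
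\tr_p(A\,\Id^{p-k})=(p-k)!\,\tr_kA.
\end{equation}
The theorem of Allendoerfer and Weil (\cite{aw43}; see also \cite{mor20}) states that for a compact Riemannian manifold with corners $Z$, of any dimension $d$,
\begin{equation}\label{aw}
(2\pi)^{d/2}\chi(Z)=\sum_F\int_F\int_{N_F}\tr_{\dim F}\exp(R+L_\xi)\,e^{-|\xi|^2/2}d\xi\,dv.
\end{equation}
The sum is over all faces, including $Z$. The usual statement, with integrals over spherical exterior angles, results from performing the radial integration in $\xi$. Gaussian integrals of this kind are familiar from \cite{at07}.

\section{The Gauss-Bonnet Formula}\label{gbsec}

We begin by defining the integrands. Let $F$ be a face of dimension $p$. An index $k$ attached to $F$ will always satisfy $k\equiv p\pmod 2$. For $0\leq k\leq p$, put
\begin{equation}\label{Pdef}
\begin{split}
B_{F,k}&=\int_{N_F}\tr_k\exp(W+L_\xi)\,e^{-|\xi|^2/2}d\xi,\\
P_{F,k}&=(-1)^{(p-k)/2}(p-k-1)!!\,B_{F,k}.
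\end{split}
\end{equation}
Thus $B_{F,0}=\alpha_F$. In general $B_{F,k}$ is a polynomial in $W$ and the $L_i$, homogeneous of degree $k$ when $W$ is counted twice, whose coefficients are smooth functions of the Gram matrix $\langle\mu_i,\mu_j\rangle$. For $g_+$ we have $\exp(R+L_\xi)=\exp(W+L_\xi)\exp(-\frac12\Id^2)$. By (\ref{trid}), the integrand over $F$ in (\ref{aw}) is therefore $\sum_kP_{F,k}$.

Set $U_{F,k}=0$ for $k\leq0$, and define by induction on $k$
\begin{equation}\label{rec}
\begin{split}
C_{F,k}&=P_{F,k}+\bigl(\Delta_F+(k-2)(p-k+1)\bigr)U_{F,k-2}\\
&\qquad+\sum_{G\succ F}\nu_{F,G}(U_{G,k-1})\qquad(1\leq k\leq p),\\
U_{F,k}&=\frac{C_{F,k}}{k(p-1-k)}\qquad(1\leq k\leq p-2).
\end{split}
\end{equation}
Let $C_F=C_{F,p}$, with $C_F=0$ if $p=0$, and let $U_F=\sum_{k\leq p-2}U_{F,k}$. For $k>2$, the undifferentiated term $(k-2)(p-k+1)U_{F,k-2}$ equals $C_{F,k-2}$. Hence the sum of (\ref{rec}) over $k$ telescopes to
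\begin{equation}\label{tele}
C_F=\sum_{k>0}P_{F,k}+\Delta_FU_F+\sum_{G\succ F}\nu_{F,G}(U_G).
\end{equation}

These definitions make sense for any metric and any transverse cooriented hypersurfaces. If the hypersurfaces have defining functions $\varphi_i$, $i\in I$, we extend all these quantities off $F_I$ by using at each point the level sets of the $\varphi_i$ through that point. This allows us to compare a face with its model.

The first lemma explains the constants in (\ref{rec}). It and the next lemma hold in any dimension, and do not use the Einstein condition. Let $\E$ denote the smooth functions that are even in $r$.

\begin{lemma}\label{evenlem}
Let $g=r^{-2}(dr^2+h_r)$ with $h_r$ smooth and even in $r$, and let $\varphi_i\in\E$, $i\in I$, have independent differentials. Let $F$ stand for their common level sets, of dimension $p$. Then for every integer $k\geq0$, of either parity:
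\begin{enumerate}
\item[(a)] $B_{F,k}\in r^k\E$;
\item[(b)] $\Delta_F+k(p-1-k)$ maps $r^k\E$ into $r^{k+2}\E$;
\item[(c)] $\nu_{F,G}$ maps $r^k\E$ into $r^{k+1}\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth reflection-invariant vector field preserves $\E$ and sends $r$ into $r\E$, so it preserves $r^k\E$. This proves (c), because $\nu_{F,G}=r\bar\nu_{F,G}$ and $\bar\nu_{F,G}$ is such a field. It also gives $\bar\mu_i(r)\in r\E$. By (\ref{Lconf}), $r^{-1}L_i$ is then smooth and reflection-invariant. The same holds for $r^{-2}W=\bar W$ and for the Gram matrix, and (a) follows.

For (b), write
\begin{equation*}
\Delta_F\psi=r^2\bar\Delta_F\psi-(p-2)r\langle\bar\nabla^Fr,\bar\nabla^F\psi\rangle_{\bar g}.
\end{equation*}
This operator preserves parity. At $r=0$ the field $\partial_r$ is tangent to $F$, so $|\bar\nabla^Fr|_{\bar g}=1$ there. Thus for $\psi\in r^k\E$ we have $\Delta_F\psi=-k(p-1-k)\psi+O(r^{k+1})$, and by parity the error lies in $r^{k+2}\E$.
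\end{proof}

\begin{lemma}\label{pertlem}
Let $g$ and $\varphi_i$ be as in Lemma \ref{evenlem}. Suppose that $g'-g=O_\infty(r^a)$ and $\varphi_i'-\varphi_i=O_\infty(r^{a+1})$, with $a\geq2$. Then each of $B_{F,k}$, $C_{F,k}$, $U_{F,k}$ changes by $O_\infty(r^a)$ when $(g,\varphi_i)$ is replaced by $(g',\varphi_i')$. If $I=\emptyset$, the change is $O_\infty(r^{a+2})$. This remains true for any other choice of the numerical constants in (\ref{Pdef}) and (\ref{rec}).
\end{lemma}

\begin{proof}
Around a point where $r=\rho$, dilate a coordinate ball of radius $\rho/2$ by the factor $1/\rho$. In the new coordinates, $g$, $g^{-1}$, the forms $d\varphi_i/\rho$, and the inverse of their Gram matrix are bounded in every $C^j$, uniformly in $\rho$. The primed data differ from these by $O(\rho^a)$ in every $C^j$. Our quantities are smooth functions of finite jets of these data, which proves the first statement.

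If $I=\emptyset$, then $B_{F,0}=1$ and $B_{F,2}=\tr_2W=0$. Every other term is a contraction of at least two factors $\nabla^jW$, $j\geq0$. Each factor is $O_\infty(r^2)$ and changes by $O_\infty(r^a)$.
\end{proof}

Suppose that the $Y_i$ are even. By Lemma \ref{evenlem} and induction, the model values of $C_{F,k}$ and $U_{F,k}$ lie in $r^k\E$. In view of (\ref{close}), Lemma \ref{pertlem} applies with $a=n-1+\delta$ when $p\leq n$, and with $a=n$ when $p=n+1$. In both cases, near $F\cap M$,
\begin{equation}\label{asym}
B_{F,k},\ C_{F,k},\ U_{F,k}\in r^k\E+O_\infty(r^{p-1+\delta}).
\end{equation}
The next lemma shows that errors of this size do not affect the parity of our integrals.

\begin{lemma}\label{intlem}
Let the $Y_i$ be regular, and let $F$ be a face of dimension $p\geq1$. Let $\psi$ be continuous on $F\setminus M$, with $\psi=\psi^\circ+O(r^{p-1+\delta})$ for some $\psi^\circ$ smooth near $F\cap M$ in $\U$.
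\begin{enumerate}
\item[(a)] The function $S(s)=\int_{F^\circ\cap M_s}\psi^\circ dv_{\bar g^\circ}$ is smooth near $s=0$, and
\begin{equation*}
\int_{F\cap M_s}\psi\,dv=s^{1-p}S(s)+O(s^\delta).
\end{equation*}
\item[(b)] The finite part $\fp\int_F\psi\,dv$ exists. Replacing $r$ by another geodesic defining function $e^\omega r$ adds to it the finite part of $\int_{F\cap M_\varepsilon}\omega\beta\psi\,dv$, where $\beta=|\bar\nabla^Fr|_{\bar g}^{-1}$.
\item[(c)] Suppose the $Y_i$ are even and $\psi^\circ(-r,x)=(-1)^p\psi^\circ(r,x)$. Then $\int_{F\cap M_\varepsilon}\psi\,dv$ has zero finite part, the divergent terms of $\int_{F_\varepsilon}\psi\,dv$ are odd powers of $\varepsilon$, and $\fp\int_F\psi\,dv$ is independent of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Using a partition of unity on $M$, we work near one point of $F\cap M$. By general position, the functions $\varphi_i^\circ(s,\cdot)$ belonging to the $Y_i$ through that point are part of a coordinate system on $M$ that depends smoothly on $s$. In these coordinates $F^\circ\cap M_s$ is a fixed set, so $S$ is smooth. Replacing $\varphi_i^\circ$ by $\varphi_i$ changes the coordinate system by $O(s^{n-1+\delta})$ in $C^1$. This gives the estimate when $p\leq n$. When $p=n+1$, the symmetric difference of $F\cap M_s$ and $F^\circ\cap M_s$ has $\bar h$-measure $O(s^{n+\delta})$. Moreover $dv_{\bar h_s}=(1+O(s^{n+1}))dv_{\bar h_s^\circ}$, since $g^{(n)}$ is trace-free. The estimate follows in this case too.

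(b) By the coarea formula,
\begin{equation}\label{coarea}
\int_{F_\varepsilon}\psi\,dv=\text{const}+\int_\varepsilon^{r_1}\Bigl(\int_{F\cap M_s}\beta\psi\,dv\Bigr)\frac{ds}{s}
\end{equation}
for a small fixed $r_1$. Here $\beta=1$ if $F=\Omega$, and otherwise $\beta$ differs from its model value by $O(r^{n-1+\delta})$. So by (a) the inner integral is a finite sum $\sum_{j\leq0}a_js^j$, up to $O(s^\delta)$. Thus the finite part exists.

To compare defining functions we use Riesz regularization, as in \cite{alb09}. By the expansion just found, $\int_Fr^z\psi\,dv$ continues meromorphically from large $\operatorname{Re}z$ to $\operatorname{Re}z>-\delta$. Near $z=0$ it equals $a_0/z+\fp\int_F\psi\,dv+O(z)$. The same holds for $e^\omega r$. The difference of the two functions is
\begin{equation*}
z\int_Fr^z\,\frac{e^{z\omega}-1}{z}\,\psi\,dv.
\end{equation*}
The quotient is smooth on $X$, entire in $z$, and equal to $\omega$ at $z=0$. So the value of the difference at $z=0$ is the coefficient $a_0$ belonging to $\omega\psi$, as asserted.

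(c) Now $S$ has parity $(-1)^p$, so $s^{1-p}S(s)$ is odd. The hypothesis on $\psi$ is inherited by $\beta\psi$ and, by (\ref{change}), by $\omega\beta\psi$. The three statements follow from (a), (\ref{coarea}), and (b).
\end{proof}

We now apply (\ref{aw}) to $\Omega_\varepsilon$. For small $\varepsilon$ this is a smooth manifold with corners, with the homotopy type of $\Omega$. Its faces are the $F_\varepsilon$ and the $F\cap M_\varepsilon$. Let $T(\varepsilon)$ be the total contribution of the latter, so that
\begin{equation}\label{trunc}
(2\pi)^m\chi(\Omega)=\sum_F\int_{F_\varepsilon}\sum_kP_{F,k}\,dv+T(\varepsilon).
\end{equation}

\begin{lemma}\label{cutlem}
If the $Y_i$ are even, the finite part of $T(\varepsilon)$ is $\frac12(2\pi)^m\chi(\Omega\cap M)$.
\end{lemma}

\begin{proof}
The level set $M_r$ has inward unit normal $\mu_0=r\partial_r$. Its second fundamental form and intrinsic curvature are
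\begin{equation}\label{KR}
K=\Id-\frac r2\,\bar h_r^{-1}\partial_r\bar h_r,\qquad R'=r^2R^{\bar h_r},
\end{equation}
and $R=R'-\frac12K^2$ on $TM_r$. Let $F=F_I$ have dimension $p$. For $i\in I$, write $\mu_i=a_i\mu_0+\mu_i^\top$ with $\mu_i^\top$ tangent to $M_r$; then $a_i=\bar\mu_i(r)$. The normal cone $N'$ of $F\cap M_r$ as a face of $\Omega\cap M_r$ consists of the vectors $\eta=\sum t_i\mu_i^\top$ with $t_i\geq0$. Its normal cone as a face of $\Omega_r$ is
\begin{equation*}
\{t\mu_0+\eta:\ \eta\in N',\ t\geq a(\eta)\},\qquad a(\eta)=\sum t_ia_i.
\end{equation*}
The integrand over $F\cap M_r$ in (\ref{aw}) is therefore
\begin{equation}\label{psi}
\psi_F=\int_{N'}\int_{a(\eta)}^\infty\tr_{p-1}\exp\bigl(R'-\tfrac12K^2+tK+L'_\eta\bigr)e^{-(t^2+|\eta|^2)/2}dt\,d\eta,
\end{equation}
where $L'$ is the second fundamental form of $F\cap M_r$ in $M_r$.

Let $\psi_F^\circ$ be the same expression for the model. Substitute $\eta=r\bar\eta$, so that $|\eta|=|\bar\eta|_{\bar h^\circ_r}$ and $L'_\eta=r\bar L'_{\bar\eta}$. Then all the ingredients of (\ref{psi}) extend smoothly to $r\leq0$. The metric $\bar h_r^\circ$, the tangent space of the slice, the cone over which $\bar\eta$ ranges, $K$, and $R'$ are even in $r$, whereas $a$ and $r\bar L'_{\bar\eta}$ are odd. So $\psi_F^\circ(-r,x)$ is obtained from $\psi_F^\circ(r,x)$ by changing the signs of $a$ and $L'$. Now substitute $t\mapsto-t$. Since changing the sign of the whole degree-one term $tK+L'_\eta$ multiplies $\tr_{p-1}\exp(\cdots)$ by $(-1)^{p-1}$, we see that $(-1)^{p-1}\psi_F^\circ(-r,x)$ is given by (\ref{psi}) with $t$ running from $-\infty$ to $a(\eta)$. We also have
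\begin{equation*}
\int_{-\infty}^\infty\exp(tK)e^{-t^2/2}dt=\sqrt{2\pi}\,\exp(\tfrac12K^2).
\end{equation*}
Consequently
\begin{equation*}
\psi_F^\circ(r,x)+(-1)^{p-1}\psi_F^\circ(-r,x)=\sqrt{2\pi}\int_{N'}\tr_{p-1}\exp(R'+L'_\eta)\,e^{-|\eta|^2/2}d\eta.
\end{equation*}
The last integral is the integrand in (\ref{aw}) for the $n$-manifold with corners $\Omega^\circ\cap M_r$, which is diffeomorphic to $\Omega\cap M$. Hence the function
\begin{equation*}
T^\circ(s)=\sum_Fs^{1-p}\int_{F^\circ\cap M_s}\psi_F^\circ\,dv_{\bar g^\circ},
\end{equation*}
which is $s^{-n}$ times a smooth function, satisfies
\begin{equation*}
T^\circ(s)+T^\circ(-s)=\sqrt{2\pi}\,(2\pi)^{n/2}\chi(\Omega\cap M).
\end{equation*}
Its constant term is thus $\frac12(2\pi)^m\chi(\Omega\cap M)$.

It remains to show that $T(\varepsilon)=T^\circ(\varepsilon)+O(\varepsilon^\delta)$. By Lemma \ref{intlem}(a), it is enough that $\psi_F=\psi_F^\circ+O(r^{p-1+\delta})$. For $p\leq n$ this follows from the rescaling in the proof of Lemma \ref{pertlem}, with $r$ adjoined to the defining functions. For $F=\Omega$, (\ref{psi}) is a $GL(n)$-invariant polynomial $Q(K,R')$. By (\ref{hexp}) and (\ref{KR}), $(K,R')=(\Id,0)+O(r^2)$, and
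\begin{equation*}
K-K^\circ=-\frac n2r^n\bar h^{-1}g^{(n)}+O(r^{n+1}),\qquad R'-(R')^\circ=O(r^{n+2}).
\end{equation*}
The derivative of $Q$ in its first argument at $(\Id,0)$ is an invariant linear functional, hence a multiple of the trace. As $g^{(n)}$ is trace-free, $\psi_\Omega-\psi^\circ_\Omega=O(r^{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polythm}, apart from its last sentence]
By (\ref{asym}), $C_F=O(r^{p-1+\delta})$. Since $dv=r^{-p}dv_{\bar g}$ on $F$, it is absolutely integrable. Again by (\ref{asym}), Lemma \ref{intlem}(c) applies to $\alpha_F$ when $p\geq2$ is even; faces of dimension zero do not meet $M$. So the finite parts in (\ref{polyeq}), including $V(\Omega)$, exist and are independent of $r$.

The inward unit conormal to $G\cap M_\varepsilon$ in $G_\varepsilon$ is $\nu=\beta r\bar\nabla^Gr$, and the divergence theorem reads
\begin{equation*}
\int_{G_\varepsilon}\Delta_GU_G\,dv+\sum_{F\prec G}\int_{F_\varepsilon}\nu_{F,G}(U_G)\,dv=-\int_{G\cap M_\varepsilon}\nu(U_G)\,dv.
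\end{equation*}
The model value of $\nu$ is reflection-invariant. It differs from $\nu$ by $O_\infty(r^{n-1+\delta})$, and not at all when $G=\Omega$. By (\ref{asym}), Lemma \ref{intlem}(c) thus applies to $\nu(U_G)$, and the right side has zero finite part. Integrating (\ref{tele}) and summing over all faces, we obtain
\begin{equation*}
\sum_F\int_FC_F\,dv=\sum_F\fp\int_F\sum_{k>0}P_{F,k}\,dv.
\end{equation*}
Now take the finite part of (\ref{trunc}), using Lemma \ref{cutlem} and the identity $P_{F,0}=(-1)^{p/2}(p-1)!!\,\alpha_F$. The result is (\ref{polyeq}).
\end{proof}

\begin{remark}\label{lowrem}
For a single hypersurface $Y$ and odd $k$, the integral in (\ref{Pdef}) is
\begin{equation*}
B_k:=B_{Y,k}=\sum_{2i+j=k}\frac{\tr_k(W^iL^j)}{i!\,j!!}.
\end{equation*}
In particular $B_1=H$ and $B_3=2\sigma_3(L)+\langle L,W(\cdot,\mu,\cdot,\mu)\rangle$. On $X$ we have $\tr_4\exp W=\frac18|W|^2$. For $n=3$, the recursion gives
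\begin{equation*}
C_{X^+}=\tfrac18|W|^2,\qquad C_Y=B_3-(\Delta_Y+1)H.
\end{equation*}
When $H=0$, the Gauss equation shows that $B_3$ is the integrand $\mathcal{C}_Y$ of \cite{gmt}. For $n=5$ and $H=0$, it gives
\begin{align*}
C_{X^+}&=\tfrac16\tr_6(W^3)-\tfrac1{32}(\Delta+4)|W|^2,\\
C_Y&=B_5-\tfrac13(\Delta_Y+3)B_3-\tfrac1{32}\,\mu(|W|^2).
\end{align*}
\end{remark}

\section{Conformal Invariance of the Integrands}\label{confsec}

By a pointwise conformal invariant of weight $-p$ we mean a quantity that is given by a universal, coordinate-independent expression in finite jets of a metric $g$ and of transverse cooriented hypersurfaces, and that is multiplied by $e^{-p\omega_0}$ when $g$ is replaced by $e^{2\omega_0}g$. We construct the required invariants by running a version of (\ref{rec}) one dimension higher. This is the Poincar\'e-metric form of the ambient constructions in \cite{cklty24,cklty26}, with conormal derivatives added. The formal minimal extension comes from \cite{gw99}, and its product form in the Einstein case from \cite{cgk23}.

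\begin{proof}[End of the proof of Theorem \ref{polythm}]
Let $(Z^{n+1},g)$ be any Riemannian manifold, and let $Y_i$, $i\in I$, be transverse cooriented hypersurfaces whose intersection $F$ has dimension $p\geq1$. Everything below is local. By \cite[Chapters 3 and 4]{fg12}, there is a metric
\begin{equation*}
\hat g=s^{-2}(ds^2+g_s),\qquad|\ric(\hat g)+(n+1)\hat g|_{\hat g}=O(s^{n+1}),
\end{equation*}
with $g_s$ smooth and even in $s$ and $g_0=g$. These conditions determine $g_s$ modulo $O(s^{n+1})$ by universal formulas in $g$.

Extend each $Y_i$ to a smooth hypersurface $\hat Y_i=\{w=\hat u(s,\zeta)\}$, with $\hat u$ even in $s$, whose mean curvature is $O(s^{n+1})$. To see that this can be done, use (\ref{meq}) and (\ref{indicial}) with $n+1$ in place of $n$. The condition is $\M(\hat u)=O(s^{n+2})$, and the factor $j(j-n-2)$ is nonzero for $j=2,4,\dots,n+1$. So $\hat u$ exists and is determined modulo $O(s^{n+2})$ by universal formulas. A change of $g_s$ by $O(s^{n+1})$ changes $\M(\hat u)$ by $O(s^{n+2})$, and so does not affect these formulas.

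Let $\hat F=\bigcap_{i\in I}\hat Y_i$, of dimension $p+1$, and similarly for the subsets of $I$. Using $\hat g$, define $\hat U_{F,k}=0$ for $k\leq0$ and, for the same ranges of $k$ as in (\ref{rec}),
\begin{align*}
\hat C_{F,k}&=(-1)^{(p-k)/2}(p-k-1)!!\,B_{\hat F,k}\\
&\qquad+\bigl(\Delta_{\hat F}+(k-2)(p-k+2)\bigr)\hat U_{F,k-2}+\sum_{G\succ F}\nu_{\hat F,\hat G}(\hat U_{G,k-1}),\\
\hat U_{F,k}&=\frac{\hat C_{F,k}}{k(p-1-k)}.
\end{align*}
The shift of the Laplacian is the one required by Lemma \ref{evenlem}(b) in dimension $p+1$. By that lemma and induction, $s^{-k}\hat C_{F,k}$ is smooth and even in $s$. We may therefore set
\begin{equation*}
\mathcal{C}_F(g)=\bigl(s^{-p}\hat C_{F,p}\bigr)\big|_{s=0}.
\end{equation*}
This does not depend on the choices made. Indeed, by Lemma \ref{pertlem} with $a=n+1$, other choices change $\hat C_{F,p}$ by $O(s^{n+1})$ if $p\leq n$, and by $O(s^{n+3})$ if $p=n+1$. So $\mathcal{C}_F(g)$ is a universal expression in finite jets of $g$ and the $Y_i$.

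Next let $\tilde g=e^{2\omega_0}g$, and let $\tilde s=e^\omega s$ be the corresponding geodesic defining function for $\hat g$. Since $g_s$ is exactly even, the change of collar coordinates (\ref{change}) commutes with the reflection. Hence the same $\hat g$ and $\hat Y_i$, written in the new coordinates, are admissible choices for $\tilde g$. The function $\hat C_{F,p}$ depends only on $\hat g$ and the $\hat Y_i$. It follows that $\mathcal{C}_F(\tilde g)=e^{-p\omega_0}\mathcal{C}_F(g)$.

Finally, suppose that $\ric(g)=-ng$ and that the $Y_i$ are minimal. With $s=2e^{-\tau}$, take
\begin{equation*}
\hat g=s^{-2}\bigl(ds^2+(1+\tfrac14s^2)^2g\bigr)=d\tau^2+\cosh^2\tau\,g,\qquad\hat Y_i=\mathbb{R}_\tau\times Y_i.
\end{equation*}
The warped product formulas give
\begin{equation*}
\hat R+\tfrac12\Id^2=\sech^2\tau\,W,\qquad\hat L_i=\sech\tau\,L_i,\qquad\nu_{\hat F,\hat G}=\sech\tau\,\nu_{F,G},
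\end{equation*}
where $W$ and $L_i$ are extended by zero in the $\tau$ direction. In particular $\hat g$ is Einstein, with Weyl tensor $\sech^2\tau\,W$, and the $\hat Y_i$ are minimal. So these choices are admissible. The angles are unchanged, and thus $B_{\hat F,k}=\sech^k\tau\,B_{F,k}$. From $\Delta_{\hat F}=\partial_\tau^2+p\tanh\tau\,\partial_\tau+\sech^2\tau\,\Delta_F$ we find, for $\psi\in C^\infty(F)$,
\begin{equation*}
\bigl(\Delta_{\hat F}+k(p-k)\bigr)(\sech^k\tau\,\psi)=\sech^{k+2}\tau\,\bigl(\Delta_F+k(p-1-k)\bigr)\psi.
\end{equation*}
Comparing the two recursions, we get $\hat C_{F,k}=\sech^k\tau\,C_{F,k}$ by induction. As $s^{-1}\sech\tau\to1$ when $s\to0$, this gives $\mathcal{C}_F(g)=C_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gbthm}]
By Lemma \ref{reglem}, $Y$ is even. The form of the volume expansion is given by Lemma \ref{intlem} with $\psi=1$. Apply Theorem \ref{polythm} with $\ell=1$, and let $\mathcal{W}$ and $\mathcal{C}$ be the invariants just constructed for $|I|=0$ and $|I|=1$. Since $X^+\cap M$ is an odd-dimensional compact manifold with boundary $\Sigma$, its Euler characteristic is $\frac12\chi(\Sigma)$. This gives (\ref{gbrv}).
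\end{proof}

Because Theorem \ref{polythm} allows corners and non-minimal faces, we can also excise singular points. Call an interior singular point of $Y$ \emph{conical} if, in normal coordinates there, the dilates $\rho^{-1}X^+$ converge smoothly away from the origin, as $\rho\to0$, to the cone over a smoothly bounded domain in $S^n$. When $\dim X=8$, the interior singularities of an area-minimizing boundary are isolated, and they are conical by Simon's theorem on uniqueness of tangent cones \cite{sim83}.

\begin{corollary}
Let $Y$ be as in Theorem \ref{gbthm}, except for a finite set $A$ of conical points. Then
\begin{align*}
(2\pi)^m\Bigl(\chi(X^+\setminus A)-\frac14\chi(\Sigma)\Bigr)&=(-1)^mn!!\,V(X^+)+\int_{X^+}\mathcal{W}\,dv\\
&\quad+\lim_{\rho\to0}\int_{Y\setminus B_\rho(A)}\mathcal{C}\,dv+\sum_{x\in A}\Theta_x,
\end{align*}
where $B_\rho(A)$ is the open $\rho$-neighborhood of $A$, the limit exists, and $\Theta_x$ depends only on the tangent cone of $X^+$ at $x$.
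\end{corollary}

\begin{proof}
For small $\rho$, apply Theorem \ref{polythm} to $X^+\setminus B_\rho(A)$. Here $Y_1$ is any smoothing of $Y$ inside $B_{\rho/2}(A)$, and $Y_2=\partial B_\rho(A)$, which is even because it does not meet $M$. This region has the homotopy type of $X^+\setminus A$. On a face $F\subset Y_2$ of dimension $p$, the integrand in (\ref{polyeq}) is a sum of terms that are homogeneous of weights $-k$, $0\leq k\leq p$, under constant rescaling of the metric. After dilation by $1/\rho$, the metric and the faces converge smoothly near the unit sphere. So the integrals of the terms with $k<p$ tend to zero. Those with $k=p$ tend to the corresponding integrals for the part of the Euclidean tangent cone outside the unit ball. We let $\Theta_x$ be the sum of these limits at $x$. The terms $V$ and $\int\mathcal{W}$ converge as $\rho\to0$, and therefore so does the integral of $\mathcal{C}$.
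\end{proof}

\section{Dependence on the Defining Function}\label{sharpsec}

For general regions, the change of the renormalized volume with the cutoff is given by a local anomaly (\cite{gw19}); in our setting this is Lemma \ref{intlem}(b). We now determine when it vanishes.

\begin{proof}[Proof of Theorem \ref{sharpthm}]
If $Y$ is even, $V(X^+)$ is independent of $r$ by Theorem \ref{polythm}. Conversely, suppose that it is independent of $r$. Fix $\bar h$ and $\omega_0\in C^\infty(M)$, and let $e^{\omega_t}r$ be the geodesic defining function of $e^{2t\omega_0}\bar h$. By Lemma \ref{intlem}(a) and (b), the Taylor coefficient of $s^n$ in
\begin{equation*}
\int_{\{\varphi^\circ(s,\cdot)\geq0\}}\omega_t(s,\cdot)\,dv_{\bar h_s^\circ}
\end{equation*}
is zero. By (\ref{change}), each Taylor coefficient of $\omega_t-t\omega_0$ in $r$ is $O(t^2)$ in $C^\infty(M)$. Differentiating at $t=0$, we may thus replace $\omega_t$ by $\omega_0$. The integral of $\omega_0\,dv_{\bar h_s^\circ}$ over the fixed set $X^+\cap M$ is even in $s$, and $n$ is odd. Subtracting it, we find that the coefficient of $s^n$ in
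\begin{equation}\label{anom}
\oint_\Sigma\int_0^{u^\circ(s,\zeta)}\omega_0(\zeta,w)J(s,\zeta,w)\,dw\,dv_{\bar k}
\end{equation}
vanishes, for every $\bar h$ and every $\omega_0$. Here $dv_{\bar h_s^\circ}=J\,dw\,dv_{\bar k}$, so $J$ is even in $s$ and $J(0,\zeta,0)=1$.

First take $\omega_0=u_1w^{n-1}$ near $\Sigma$. The coefficient in question is $\frac1n\oint_\Sigma u_1^{n+1}dv_{\bar k}$. Hence $u_1=0$.

Now suppose that $Y$ is not even, and let $j$ be the least odd index with $u_j\not\equiv0$. Then $3\leq j\leq n$, and we saw in section \ref{notsec} that $j$ does not depend on $\bar h$. We may choose $\bar h$ so that $u_2$ vanishes nowhere. To see this, make a conformal change whose exponent $\omega_0$ equals $cw$ near $\Sigma$, with $c$ constant. By (\ref{change}), $\tilde x=x-\frac c2r^2\partial_w+O(r^3)$. Along $Y$ we have $\tilde r=r+O(r^3)$, and the new signed distance on $M$ is $w+O(w^2)$. So $u_2$ is replaced by $u_2-c/2$, and it suffices to take $c$ large.

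With this choice, let $i=(n-j)/2$ and take $\omega_0=u_ju_2^iw^i$ near $\Sigma$. Write $u^\circ=u_{\mathrm{ev}}+u_js^j+O(s^{j+2})$, where $u_{\mathrm{ev}}=u_2s^2+\cdots$ is the even part. The portion of the inner integral in (\ref{anom}) from $0$ to $u_{\mathrm{ev}}$ is even in $s$. The portion from $u_{\mathrm{ev}}$ to $u^\circ$ is $u_j^2u_2^{2i}s^n+O(s^{n+1})$. So the coefficient of $s^n$ is $\oint_\Sigma u_j^2u_2^{2i}dv_{\bar k}>0$, a contradiction.
\end{proof}

\section{Variation of Renormalized Volume}\label{varsec}

We differentiate the truncated volume directly, rather than the Gauss-Bonnet formula. Dots denote derivatives in $t$.

\begin{proof}[Proof of Theorem \ref{varthm}]
In the coordinates $(r,\zeta,w)$ attached to $\Sigma$, write $Y_t$ as the graph of $u(t,r,\zeta)$. By Lemma \ref{reglem}, both $u$ and $\dot u$ are even polynomials in $r$ modulo $O_\infty(r^{n+1/2})$, locally uniformly in $t$. The normal speed of $Y_t$ is
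\begin{equation*}
f_t=\frac{\dot u}{r\,|d(w-u)|_{\bar g}},
\end{equation*}
and $\tilde f$ is the value of $\dot u$ at $t=r=0$. For fixed small $\varepsilon$,
\begin{equation*}
\frac{d}{dt}\vol(X_t^+\cap\{r>\varepsilon\})=-\int_{Y_t\cap\{r>\varepsilon\}}f_t\,dv.
\end{equation*}
Near $M$ we have $f_t\,dv=r^{-n-1}\dot u\sqrt{\det\bar h_r}\,dr\,d\zeta$, with the determinant evaluated on the graph. So the right side has an expansion in $\varepsilon$ with coefficients continuous in $t$ and remainder locally uniformly $O(\varepsilon^{1/2})$. Integrating in $t$ and comparing constant terms shows that $V(X_t^+)$ is $C^1$, with derivative $-\fp\int_{Y_t}f_t\,dv$. Since the $Y_t$ are minimal, $f$ satisfies the Jacobi equation $nf=\Delta_Yf+|L|^2f$. Hence
\begin{equation}\label{firstvar}
\begin{split}
\left.\frac{d}{dt}\right|_{t=0}V(X_t^+)&=-\fp\int_Yf\,dv\\
&=\frac1n\fp\oint_{Y\cap M_\varepsilon}\nu(f)\,dv-\frac1n\fp\int_Yf|L|^2dv,
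\end{split}
\end{equation}
where $\nu$ is the inward unit conormal.

To evaluate the boundary term, put $\bar f=rf$, and let $\gamma$ be the matrix of $\bar g|_{TY}$ in the coordinates $(x^0,x^a)=(r,\zeta)$. Then
\begin{equation}\label{flux}
\nu(f)\,dv=r^{-n}\bigl(-\gamma^{00}\bar f+r\gamma^{0\beta}\partial_\beta\bar f\bigr)\sqrt{\det\gamma}\;d\zeta.
\end{equation}
Let $\bar f^\circ$ and $\gamma^\circ$ be computed from $\bar g^\circ$, $u^\circ$, and $\dot u^\circ$. For these the right side of (\ref{flux}) is odd in $r$, and so has no finite part. Let $\kappa=g^{(n)}(\bar\nu,\bar\nu)$, so that the trace of $g^{(n)}$ over $T\Sigma$ is $-\kappa$. At $t=0$ we have $\partial u=O(r)$ and $\bar g(\partial_w,\partial_\beta)=O(r^2)$ along $Y$. The error $O_\infty(r^{n-1/2})$ in $\partial u$ therefore enters $\gamma$ and $|d(w-u)|_{\bar g}$ with an additional factor of $r$. By (\ref{hexp}), modulo $O_\infty(r^{n+1/2})$,
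\begin{gather*}
\bar f=\bar f^\circ+\tfrac12\kappa\tilde fr^n,\qquad\gamma^{0\beta}=(\gamma^\circ)^{0\beta},\\
\sqrt{\det\gamma}=(1-\tfrac12\kappa r^n)\sqrt{\det\gamma^\circ}.
\end{gather*}
The finite part of (\ref{flux}) is thus $(-\frac12+\frac n2+\frac12)\kappa\tilde f\,dv_{\bar k}=\frac n2\kappa\tilde f\,dv_{\bar k}$. Substituting this in (\ref{firstvar}) completes the proof.
\end{proof}

\section{Appendix}

Here we prove the asymptotics of minimal graphs that were used above. The formal expansion is due to Graham and Witten \cite{gw99}. Boundary regularity was studied by Lin \cite{lin89} in hyperbolic space and by Marx-Kuo \cite{mk21} in AHE spaces. We include a short barrier argument, which gives the estimates we need from our $C^1$ hypothesis.

Let Greek indices refer to the coordinates $(x^0,x^a)=(r,\zeta)$, and let $\varphi=w-u$. By (\ref{Lconf}), the mean curvature $H$ of the graph of $u$ satisfies
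\begin{equation}\label{meq}
r|d\varphi|_{\bar g}H=\M(u):=r^2\bigl(a^{\alpha\beta}\partial_\alpha\partial_\beta u+b\bigr)-nr\partial_ru.
\end{equation}
Here $a^{ij}=\bar g^{ij}-\bar\mu^i\bar\mu^j$ and $b=a^{ij}\bar\Gamma^k_{ij}\partial_k\varphi$, with $i,j,k$ running over all coordinates. These are smooth functions of $(r,\zeta,u,\partial u)$. The matrix $(a^{\alpha\beta})$ is positive definite, and $a^{00}=1-(\partial_ru)^2/|d\varphi|_{\bar g}^2\leq1$. If $\bar h_r$ and $u$ are smooth and even in $r$, then $\M(u)$ is even and $O(r^2)$, and for $j\geq2$ and $v\in C^\infty(\Sigma)$,
\begin{equation}\label{indicial}
\M(u+vr^j)=\M(u)+j(j-1-n)vr^j+O(r^{j+1}).
\end{equation}
These facts use neither the Einstein condition nor the parity of $n$.

\begin{lemma}\label{reglem}
Let $g_+$ be as in section \ref{notsec}. Suppose that $u\in C^1([0,r_0)\times\Sigma)$ is smooth for $r>0$, that $u_0=u(0,\cdot)$ is smooth, and that $\M(u)=0$. Then
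\begin{equation*}
u=u^\circ+O_\infty(r^{n+1/2}),\qquad u^\circ=u_0+u_2r^2+\dots+u_{n-1}r^{n-1},
\end{equation*}
where the $u_j$ are smooth functions of finite jets of $u_0$. If $u$ depends on a parameter $t$, is jointly $C^1$, and is jointly smooth on $\{r>0\}$ and on $\{r=0\}$, then also $\dot u=\dot u^\circ+O_\infty(r^{n+1/2})$. Both estimates are locally uniform in $t$.
\end{lemma}

\begin{proof}
Put $q=n+\frac12$. We first establish a linear estimate.

\begin{claim}\label{barrier}
Let $\mathcal{P}=r^2(a^{\alpha\beta}\partial_\alpha\partial_\beta+c^\alpha\partial_\alpha+c)-nr\partial_r$, where the coefficients $a^{\alpha\beta},c^\alpha,c$ are $O_\infty(1)$, $(a^{\alpha\beta})$ is uniformly positive definite, and $a^{00}\leq1$. If $v\to0$ uniformly as $r\to0$ and $\mathcal{P}v=O_\infty(r^q)$, then $v=O_\infty(r^q)$.
\end{claim}

\begin{proof}
For $0<r\leq r_1$, with $r_1$ small, we have $\mathcal{P}(1+r)=-nr+O(r^2)<0$ and
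\begin{equation*}
\mathcal{P}r^q\leq\bigl(q(q-1-n)+O(r)\bigr)r^q\leq-r^q.
\end{equation*}
For large $A$, the functions $Ar^q\pm v$ therefore satisfy $\mathcal{P}(Ar^q\pm v)\leq0$. They are nonnegative at $r=r_1$ and tend to zero as $r\to0$. Their quotients by $1+r$ cannot have a negative interior minimum, so $|v|\leq Ar^q$. The bounds on derivatives follow from interior Schauder estimates in the dilated coordinates of Lemma \ref{pertlem}.
\end{proof}

Using (\ref{indicial}) for the metric $g^\circ$, choose $u_2,\dots,u_{n-1}$ successively so that the model value of $\M(u^\circ)$ is $O(r^{n+1})$. Passing from $g^\circ$ to $g_+$ changes $a^{\alpha\beta}$ by $O(r^n)$ and $b$ by $O(r^{n-1})$. So $\M(u^\circ)$ is smooth and $O(r^{n+1})$ for $g_+$ as well.

Next, $\partial u=O_\infty(1)$. Indeed, for $\zeta_0\in\Sigma$, the functions
\begin{equation*}
y\mapsto\rho^{-1}\bigl(u((0,\zeta_0)+\rho y)-u_0(\zeta_0)\bigr)
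\end{equation*}
are uniformly bounded in $C^1$ on $\{\frac12<y^0<2,\ |y^a|<1\}$. By (\ref{meq}) they solve uniformly elliptic quasilinear equations whose coefficients are smooth, uniformly in $\rho$ and $\zeta_0$. The interior H\"older estimate for the gradient \cite[Theorem 13.6]{gt} and the Schauder estimates then bound all their derivatives on smaller sets.

Since $u^\circ$ is smooth, the fundamental theorem of calculus gives $\M(u)-\M(u^\circ)=\mathcal{P}(u-u^\circ)$ for an operator $\mathcal{P}$ as in Claim \ref{barrier}, whose leading coefficients are the $a^{\alpha\beta}$ evaluated at $u$. The claim yields $u-u^\circ=O_\infty(r^q)$.

In particular $\partial^2u=O_\infty(1)$, so the linearization $D\M(u)$ is also an operator as in the claim. Its coefficients, with the factor $r^2$ included, differ from those of $D\M(u^\circ)$ by $O_\infty(r^q)$. We have $D\M(u)\dot u=0$, while $D\M(u^\circ)\dot u^\circ=\partial_t\M(u^\circ)$ is smooth and $O(r^{n+1})$. Thus $D\M(u)(\dot u-\dot u^\circ)=O_\infty(r^q)$. As $\dot u-\dot u^\circ$ is continuous and vanishes at $r=0$, the claim applies to it. All the constants used are locally uniform in $t$.
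\end{proof}

\end{document}
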